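\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
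\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Prismatic crystals on $q$-prism charts via the crystalline locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a locally complete intersection in a framed smooth formal scheme over $W(k)[\zeta_{p^{\alpha+1}}]$, with $p^{\alpha+1}>2$. Zeyu Liu identified quasi-coherent complexes on the prismatization of $Y$, and on each of its truncations, with complete nilpotent modules over an Ore extension. We give a short proof of this classification, which includes the case of the cyclotomic ring itself. The proof rests on one application of Taylor's formula on the crystalline locus $q=1$. It uses no structure theory of the Hodge--Tate stack.
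\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p$. Our base is the cyclotomic ring $\cO_K=W(k)[\zeta_{p^{\alpha+1}}]$, where $\alpha\ge 0$.

Prismatic crystals are the natural coefficients for the cohomology theory of Bhatt and Scholze \cite{BS}. By work of Drinfeld \cite{Dr1} and Bhatt--Lurie \cite{BL1,BL2}, derived crystals on a quasi-syntomic formal scheme $Y$ are the quasi-coherent complexes on a stack $Y^\Prism$. The powers $\cI^n$ of the Hodge--Tate ideal cut out closed substacks $Y_n^\Prism$, and we put $Y_\infty^\Prism=Y^\Prism$.

One would like to describe $\cD(Y_n^\Prism)$ by linear algebra. For $n=1$ and smooth $Y$ this was done in \cite{BL1,BL2,AHL1,AHL2}, using that $Y_1^\Prism$ is locally a classifying stack. For $n=\infty$, Gros, Le Stum and Quir\'os \cite{GLQ} described the vector bundles when $Y=\Spf(W(k)[\zeta_p])$. Liu \cite{Liu} then described the whole derived category for every $n$, first for cyclotomic rings and then for locally complete intersections over them. Our aim is a short proof of Liu's classification. We begin with the cyclotomic case.

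\begin{notation}
Put $N=p^{\alpha+1}$ and $A=W(k)[[q-1]]$, with $\delta(q)=0$. Let
\[
\beta=q^{p^\alpha}-1,\qquad d=[p]_{q^{p^\alpha}}=(q^N-1)/\beta,\qquad \fm=(p,q-1)=(d,q-1).
\]
Then $(A,(d))$ is a prism with $A/d=\cO_K$ and $A/\fm=k$. Let $\gamma_A$ be the $W(k)$-automorphism $q\mapsto q^{N+1}$, and let $\partial_A=(\gamma_A-1)/(q\beta)$. The Ore extension $A[\partial;\gamma_A,\partial_A]$ is generated by $A$ and $\partial$, with the relations $\partial f=\gamma_A(f)\partial+\partial_A(f)$ for $f\in A$.
\end{notation}

\begin{theorem}[{\cite[\S3.3]{Liu}}; cyclotomic rings]\label{thm:A}
Suppose that $p>2$ or $\alpha>0$. Let $X=\Spf(\cO_K)$ and $1\le n\le\infty$. Pullback along $\rho\colon\Spf(A/d^n)\to X_n^\Prism$ lifts to a fully faithful functor
\[
\cD(X_n^\Prism)\longrightarrow\cD(A/d^n[\partial;\gamma_A,\partial_A]),\qquad \cE\mapsto(\rho^*\cE,\partial_\cE).
\]
An object $M$ lies in the essential image if and only if
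\begin{itemize}
\item $M$ is $(p,d)$-complete, and
\item $\partial$ is locally nilpotent on $H^*(k\Lt_{A/d^n}M)$.
\end{itemize}
Moreover $\RG(X_n^\Prism,\cE)\simeq\fib(\partial_\cE\colon\rho^*\cE\to\rho^*\cE)$.
\end{theorem}

This is the case $m=r=0$ of the general classification, whose setting is as follows.

\begin{construction}\label{con:setup}
Let $X=\Spf(R)$, where $R$ is $p$-completely \'etale over $\cO_K\langle T_1,\dots,T_m\rangle$. Let $B$ be the $(p,d)$-completely \'etale $A\langle T_1,\dots,T_m\rangle$-algebra lifting $R$. It is a noetherian prism with $\delta(T_i)=0$. Let $x_1,\dots,x_r\in B$ be Koszul-regular in $R$, and put
\[
S=R/(x_1,\dots,x_r),\qquad Y=\Spf(S),\qquad D=B\{x_1/d,\dots,x_r/d\}^\wedge .
\]
The prismatic envelope $D$ is called $\Prism_X(Y)$ in \cite{Liu}. The assumption on $Y$ is equivalent to Liu's, by Remark~\ref{rem:hyp}.

Put $T_0=q$. For $0\le i\le m$, let $\gamma_i$ be the automorphism of $B$ that multiplies $T_i$ by $q^N$, fixes the other $T_j$, and is the identity modulo $d$. Put
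\[
\nabla_i=\frac{\gamma_i-1}{\beta T_i},\qquad \partial=\nabla_0 .
\]
These operators extend to $D$; see Construction~\ref{con:nabla}.
\end{construction}

\begin{theorem}[{\cite[\S5.2]{Liu}}; Theorem~\ref{thm:main} below]\label{thm:B}
Suppose that $p>2$ or $\alpha>0$, and let $1\le n\le\infty$. Let $\Lambda$ be the ring of Definition~\ref{def:ore}. Pullback along $\rho\colon\Spf(D/d^n)\to Y_n^\Prism$ lifts to a fully faithful functor
\[
F\colon\cD(Y_n^\Prism)\longrightarrow\cD(\Lambda/d^n).
\]
An object $M$ lies in the essential image if and only if
\begin{itemize}
\item $M$ is $(p,d)$-complete, and
\item $\partial,\nabla_1,\dots,\nabla_m$ are locally nilpotent on $H^*(D/\fm\Lt_{D/d^n}M)$.
\end{itemize}
Moreover
\[
\RG(Y_n^\Prism,\cE)\simeq\fib\bigl(\tilde\partial\colon\DR(F\cE)\to\DR(F\cE)\bigr),
\]
where $\DR$ is the Koszul complex of $\nabla_1,\dots,\nabla_m$, and $\tilde\partial$ acts by $u_J^{-1}(\partial-v_J)$ on the summand indexed by $J\subset\{1,\dots,m\}$.
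\end{theorem}

\begin{definition}\label{def:ore}
For $1\le i\le m$, consider the element
\[
u_i=[N+1]_{1+\beta}^{-1}\sum_{j=0}^{N}q^{jN}(1+\beta T_i\nabla_i)^j
\]
of the Ore extension of $A[T_i]$ by $\nabla_i$. It is congruent to $1$ modulo $\beta$, so we can write $u_i=1+q\beta v_i$. The ring $\Lambda$ is generated by $D$ and $\nabla_0,\dots,\nabla_m$, with the relations
\begin{align}
\nabla_if&=\gamma_i(f)\nabla_i+\nabla_i(f) &&(f\in D,\ i\ge0),\label{rel1}\\
\nabla_i\nabla_j&=\nabla_j\nabla_i &&(i,j\ge1),\label{rel2}\\
\nabla_0\nabla_i&=u_i\nabla_i\nabla_0+v_i\nabla_i &&(i\ge1).\label{rel3}
\end{align}
For $J\subset\{1,\dots,m\}$ we expand $u_J=\prod_{i\in J}u_i$ as $1+q\beta v_J$.
\end{definition}

This is Liu's ring. In the notation of \cite[\S5.1]{Liu}, one has $u_i=s_0^{-1}(1+q\beta\mathscr D(\nabla_i))$ and $v_i=s_0^{-1}\mathscr D(\nabla_i)-s_1$, and $\tilde\partial$ is the map called $\tilde\partial^{[\bullet]}$.

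Here is the idea of the proof. Consider the crystal $\cP$ whose value on a prism $C$ is the coproduct $D\sqcup C$. Its values are ordinary rings, and $\Lambda$ acts on them through a universal property. Since $\rho^*\cE=\RG(\cP\otimes\cE)$, this defines $F$ directly on the derived category.

By derived Nakayama, we only need to understand $\cP$ modulo $\fm$. One can reach this fibre through the Hodge--Tate locus $d=0$, as Liu does, or through the crystalline locus $q=1$. On the crystalline locus, $\cP$ is a divided power polynomial ring in variables $\omega_0,\dots,\omega_m$, and Taylor's formula gives
\[
\nabla_i\equiv\partial/\partial\omega_i\pmod p\qquad(0\le i\le m).
\]
Thus the arithmetic direction $i=0$ needs no separate treatment. The theorem then follows formally from the Poincar\'e lemma for divided powers.

\begin{remark}[Relation to earlier work]\leavevmode
\begin{itemize}
\item The two theorems and the ring $\Lambda$ are Liu's, and his is the only earlier proof that we know. It constructs the operators by Witt vector calculations, and obtains the functor by showing that the source is the derived category of its heart. It then reduces to $n=1$, where it combines the structure theory of \cite{BL2,AHL1,AHL2} with calculations in the regular representation. The cyclotomic, relative, smooth and singular cases are treated in turn. We need none of these steps, and one argument covers all $Y$ and $n$. We do not treat the other results of \cite{Liu}, such as the relative classification and the descent to $\mathbb Z_p$.
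\item The closest method is Tsuji's \cite{Ts}, which follows \cite{MT} and treats crystals of modules on the \emph{relative} site. From it we take the extension of twisted derivations to envelopes by $\delta$-maps into twisted dual numbers, and the reduction of a $q$-Poincar\'e lemma to the classical one modulo $(p,q-1)$. Twisted dual numbers are also central in \cite{GLQ,Liu}. The use of $\cP$ is the linearization of crystalline theory \cite{BO}.
\item Treating $q$ as a coordinate is the idea of \cite{GLQ}. There the Poincar\'e lemma for $W(k)[\zeta_p]$ is proved from an explicit description of all of $A\sqcup A$. Divided power descriptions of prismatic coproducts on the crystalline locus are known; see \cite{Og,Ts} and compare \cite{Dr2}. Abhinandan \cite{Ab} uses one in the absolute unramified setting to study Wach modules.
\item Testing an equivalence on the powers of $\cI$ comes from \cite[\S3.5]{BL1}, and Liu does the same. What we add is the uniform congruence above and a formal argument that deduces the full derived statement from it.
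\end{itemize}
\end{remark}

\subsection*{Outline}
Section~\ref{sec:recall} lists the results that we quote. In Section~\ref{sec:P} we construct the action on $\cP$ and compute it on the crystalline locus. In Section~\ref{sec:class} we prove the classification. For Theorem~\ref{thm:A} alone, put $m=r=0$ throughout. Then $D=B=A$, Lemma~\ref{lem:ore} is immediate, and the complex $\cK(M)$ of Construction~\ref{con:K} is $\fib(\partial\colon M\to M)$.

\subsection*{Notations and conventions}
\begin{itemize}
\item We keep the notation above and assume that $p>2$ or $\alpha>0$. We write $[a]_x=1+x+\dots+x^{a-1}$.
\item Quotients of rings are underived. We put $D_n=D/d^n$ and $\Lambda_n=\Lambda/d^n\Lambda$, with $d^\infty=0$. When $Y=X$ we write $\Lambda_B$ for $\Lambda$.
\item Modules are left modules, and $\cD(-)$ is the unbounded derived $\infty$-category. For complexes, \emph{complete} means derived $(p,d)$-complete.
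\item $Z_\Prism$ is the category of bounded prisms $(C,I)$ with a map $\Spf(C/I)\to Z$. Its arrows point in the direction of ring maps.
\item $C[\omega]^\pd$ is the divided power polynomial $C$-algebra on $\omega_0,\dots,\omega_m$. Its standard basis is $\omega^{[a]}$, and $\partial_{\omega_i}=\partial/\partial\omega_i$.
\end{itemize}

\section{Recollections on prismatic crystals}\label{sec:recall}

We use only one fact about the prismatization. It applies to both $X$ and $Y$.

\begin{proposition}[{\cite[Proposition 8.15]{BL2}}]
For a quasi-syntomic $p$-adic formal scheme $Z$, pullback along the maps $\Spf(C)\to Z^\Prism$ gives a symmetric monoidal equivalence
\[
\cD(Z^\Prism)\simeq\lim_{(C,I)\in Z_\Prism}\widehat{\cD}(C),
\]
where $\widehat\cD(C)$ consists of the derived $(p,I)$-complete complexes.
\end{proposition}

Passing to modules over $\cO/\cI^n$ gives $\cD(Z_n^\Prism)\simeq\lim\widehat\cD(C/I^n)$. This category is presentable, since by flat descent the limit can be computed on the \v Cech nerve of a cover. We write $\cE(C)$ for the value of $\cE$ on $C$. Thus $\RG(\cE)=\lim_C\cE(C)$, and $\rho^*\cE=\cE(D)$.

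\begin{proposition}[Bhatt--Scholze]\label{prop:BS}
Let $(C,I)$ be a bounded prism.
\begin{enumerate}
\item \cite[Lemmas 3.5 and 3.7]{BS} The ring $C$ is classically $(p,I)$-complete. For a map of prisms $(C,I)\to(C',I')$ one has $I\otimes_CC'=I'$.
\item \cite[Proposition 3.13]{BS} Given $s_0,\dots,s_m\in C$, there is a universal bounded prism over $C$ with elements $t_0,\dots,t_m$ such that $\delta(t_i)=0$ and $t_i\equiv s_i\bmod I$. It is $(p,I)$-completely flat over $C$, and its formation commutes with base change.
\item \cite[Construction 7.6 and Example 7.9]{BS} Let $I=(d)$. Let $x=(x_1,\dots,x_r)$ be Koszul-regular in $C/d$, and suppose that $C/(d,x)$ has bounded $p$-power torsion. Then the derived envelope $C\{x/d\}^\wedge$ is discrete and $d$-torsion free. Its reduction modulo $d$ is the $p$-completion of a free $C/(d,x)$-module of positive rank, as the conjugate filtration has free graded pieces.
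\item \cite[Lemma 2.35]{BS} If $I=(p)$ and $z^p\in pC$, then $z^a/a!\in C$ for all $a\ge0$.
\end{enumerate}
\end{proposition}

By (3), $D$ is an object of $Y_\Prism$ and $D/d$ is $p$-completely flat over $S$. For $C\in Y_\Prism$, each morphism $B\to C$ in $X_\Prism$ extends uniquely to $D$.

\begin{remark}\label{rem:hyp}
Liu assumes that the derived envelope $B\{x/d\}^\wedge$ is the prismatic envelope. By (3), Koszul regularity implies this. Conversely, for any sequence $x$, apply (3) to free $\delta$-variables and base change. This shows that the Koszul complex of $x$ on $R$ is a direct summand of the derived reduction of $B\{x/d\}^\wedge$ modulo $d$. Under Liu's assumption it is therefore discrete.
\end{remark}

We also use two facts from commutative algebra. Let $\mathfrak a$ be a finitely generated ideal of a ring $C$. A derived $\mathfrak a$-complete complex $M$ with $C/\mathfrak a\Lt_CM=0$ is zero (derived Nakayama, \cite[Tag 0G1U]{St}). If $C$ is noetherian, an $\mathfrak a$-adically complete and $\mathfrak a$-completely flat module is flat \cite[Tag 0912]{St}.

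\section{$q$-connections on the linearization of the chart}\label{sec:P}

\subsection{Construction of the $q$-connection}

We first record the universal property of the chart. It is standard, but we need its explicit form.

\begin{lemma}\label{lem:points}
Let $(C,I)\in X_\Prism$.
\begin{enumerate}
\item Morphisms $B\to C$ in $X_\Prism$ correspond to tuples $(t_0,\dots,t_m)$ in $C$ such that $\delta(t_i)=0$ and $t_i$ lifts the image of $T_i$ in $C/I$.
\item The coproduct $\cP(C)=B\sqcup C$ exists in $X_\Prism$. It is $(p,I)$-completely faithfully flat over $C$, and $\cP$ is a crystal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $k$ is perfect, $\mathbb Z[T_0,\dots,T_m]\to B$ is formally \'etale modulo each power of $(p,d)$. So the ring maps $g\colon B\to C$ lifting $B\to R\to C/I$ correspond to tuples of lifts $t_i=g(T_i)$. Such a $g$ is a $\delta$-map exactly when its two lifts $(g,\delta g),(g,g\delta)\colon B\to W_2(C)$ agree. By formal \'etaleness again, this can be tested on the $T_i$, where it says that $\delta(t_i)=0$.

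(2) Choose lifts $s_i\in C$ of the images of the $T_i$. By (1), the prism of Proposition~\ref{prop:BS}(2) is the coproduct, so only faithfulness remains. Each point of $\Spec(C/(p,I))$ comes from a map $C\to\kappa$ to a perfect field, which lifts to a map of prisms $C\to W(\kappa)$. Teichm\"uller representatives give a tuple in $W(\kappa)$ as in (1). Hence $C\to W(\kappa)$ factors through $\cP(C)$.
\end{proof}

For $C\in Y_\Prism$, the prism $\cP(C)$ is also the coproduct $D\sqcup C$ in $Y_\Prism$. Unless we say otherwise, $B$ and $D$ act on $\cP(C)$ through the first factor.

\begin{construction}\label{con:nabla}
The map $\gamma_i\colon B\to B$ is the morphism attached to the tuple $(T_0,\dots,q^NT_i,\dots,T_m)$. By formal \'etaleness it is the identity modulo $(q^N-1)T_i=d\beta T_i$. So $\nabla_i$ is defined on $B$, and
\begin{equation}\label{eq:dB}
\nabla_i(B)\subset dB .
\end{equation}

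For a prism $E$ over $B$, let $E[\epsilon_i]=E\oplus E\epsilon_i$ with $\epsilon_i^2=\beta T_i\epsilon_i$. Evaluation at $\epsilon_i=0$ and at $\epsilon_i=\beta T_i$ identifies $B[\epsilon_i]$ with $B\times_{B/\beta T_i}B$. This is a $\delta$-subring of $B\times B$, because $\delta(\beta T_i)=\beta T_i^p(d-\beta^{p-1})/p$ lies in $\beta T_iB$. By base change, $E[\epsilon_i]$ is a prism over $E$. The $\delta$-map
\[
\psi_i=(\Id,\gamma_i)=\Id+\epsilon_i\nabla_i\colon B\longrightarrow B[\epsilon_i]
\]
agrees with the inclusion modulo $d$, by \eqref{eq:dB}. It is therefore a morphism in $X_\Prism$.

By the universal properties, $\psi_i$ extends uniquely to a morphism $D\to D[\epsilon_i]$, and to a $C$-linear morphism $\cP(C)\to\cP(C)[\epsilon_i]$. Uniqueness shows that these are the identity modulo $\epsilon_i$. We write them as $\Id+\epsilon_i\nabla_i$, which defines $\nabla_i$ on $D$ and on $\cP(C)$. Evaluating at $\epsilon_i=\beta T_i$ shows that $1+\beta T_i\nabla_i$ is the endomorphism induced by $\gamma_i$. Multiplicativity of $\psi_i$ says that
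\begin{equation}\label{eq:leibniz}
\nabla_i(fg)=\gamma_i(f)\nabla_i(g)+\nabla_i(f)g .
\end{equation}
Again by uniqueness, $\nabla_i$ commutes with the maps $\cP(C)\to\cP(C')$ and, for $C\in Y_\Prism$, with $D\to\cP(C)$. In particular, $\nabla_i$ is an endomorphism of the crystal $\cP$.
\end{construction}

\subsection{$q$-connections on the crystalline locus}

Let $B_0=B/(q-1)$. Then $(B_0,(p))$ is an object of $X_\Prism$, and $B_0/p=B/\fm$. Let $s_i\in B_0$ be the image of $T_i$, so that $s_0=1$. The next proposition is the main calculation, and the only place where the assumption on $p$ and $\alpha$ enters.

\begin{proposition}\label{prop:key}
The ring $\cP(B_0)$ is the $p$-completion of $B_0[\omega]^\pd$, where $T_i=s_i+p\omega_i$. On this ring,
\[
\nabla_i\equiv\partial_{\omega_i}\pmod p\qquad(0\le i\le m).
\]
\end{proposition}

\begin{proof}
In a prism over $B_0$, an element $t_i=s_i+p\omega_i$ satisfies $\delta(t_i)=0$ if and only if
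\begin{equation}\label{eq:phi}
\varphi(\omega_i)=\frac{(s_i+p\omega_i)^p-s_i^p}{p}.
\end{equation}
The right side lies in $p\,\omega_iB_0[\omega_i]$. So \eqref{eq:phi} makes $\omega_i^p$ divisible by $p$, and then $\omega_i$ has divided powers by Proposition~\ref{prop:BS}(4). Conversely, \eqref{eq:phi} defines an endomorphism $\varphi$ of the $p$-completion $P_0$ of $B_0[\omega]^\pd$. It lifts Frobenius, since $\varphi(\omega_i^{[a]})$ and $(\omega_i^{[a]})^p$ are both divisible by $p$ for $a\ge1$. Hence $P_0$ has the universal property of $\cP(B_0)$.

The $B_0$-algebra map $\gamma_i$ fixes $\omega_j$ for $j\ne i$ and sends $\omega_i$ to $\omega_i+h$, where $h=\beta T_i\cdot d/p$. The element $\beta T_i$ is a nonzerodivisor in $P_0\subset B_0[1/p][[\omega]]$. Indeed, in the larger ring $\beta$ is a unit multiple of $\omega_0$, and the constant term $s_i$ of $T_i$ is a nonzerodivisor. For $f\in B_0[\omega]^\pd$, Taylor's formula and the binomial formula now give
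\[
\nabla_i(f)=\frac dp\sum_{j\ge1}\frac{h^{j-1}}{j!}\,\partial_{\omega_i}^j(f),
\qquad
\frac dp=1+\sum_{j=2}^p(p-1)\cdots(p-j+1)\,\frac{\beta^{j-1}}{j!}.
\]
Both $\beta=(1+p\omega_0)^{p^\alpha}-1$ and $h$ are divisible by $N=p^{\alpha+1}$. For $j\ge2$ we have
\[
v_p\bigl(N^{j-1}/j!\bigr)\ge(j-1)\Bigl(\alpha+1-\frac1{p-1}\Bigr)>0 .
\]
So in both sums the terms with $j\ge2$ vanish modulo $p$.
\end{proof}

Suppose that $C\in X_\Prism$ receives a morphism from $B$. The two maps $B\to\cP(C)$ agree modulo the prismatic ideal, so they give the same ideal $\fm\cP(C)$. Base change along $B/\fm\to C/\fm$ yields
\begin{equation}\label{eq:fibre}
\cP(C)/\fm=(C/\fm)[\omega]^\pd,\qquad\nabla_i=\partial_{\omega_i}.
\end{equation}

\subsection{The Ore extension and the Poincar\'e lemma}

For $a\in\mathbb Z_{\ge0}^{m+1}$, write $\nabla^a=\nabla_1^{a_1}\cdots\nabla_m^{a_m}\nabla_0^{a_0}$.

\begin{lemma}\label{lem:ore}\leavevmode
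\begin{enumerate}
\item The operators $\nabla_i$ define an action of $\Lambda$ on the restriction of $\cP$ to $Y_\Prism$.
\item The monomials $\nabla^a$ form a basis of $\Lambda$ as a left $D$-module.
\item $\Lambda_B/\fm\Lambda_B$ is the commutative polynomial ring $(B/\fm)[\nabla_0,\dots,\nabla_m]$. In it, $u_i=1$ and $v_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Relation \eqref{rel1} is \eqref{eq:leibniz}. It suffices to check \eqref{rel2} and \eqref{rel3} on $\cP(B)$. Indeed, they then hold on $\cP(C)$ for every prism $C$ over $B$, by base change. For arbitrary $C$, the map $\cP(C)\to\cP(\cP(C))$ is injective, because folding the two copies of $B$ gives a retraction.

By symmetry and Lemma~\ref{lem:points}, $\cP(B)=B\sqcup B$ is flat over the first copy of the noetherian ring $B$. So we may invert $\beta T_1\cdots T_m$. For $i,j\ge1$, evaluation on the coordinates gives
\[
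\gamma_i\gamma_j=\gamma_j\gamma_i,\qquad\gamma_0\gamma_i=\gamma_i^{N+1}\gamma_0 .
\]
The first identity gives \eqref{rel2}. Since $\gamma_0(\beta)=\beta[N+1]_{1+\beta}$ and $T_i^{-1}\gamma_i=q^N\gamma_iT_i^{-1}$, the second gives
\begin{equation}\label{eq:gamma0}
\gamma_0\nabla_i=\frac1{\gamma_0(\beta)T_i}\Bigl(\sum_{j=0}^N\gamma_i^j\Bigr)(\gamma_i-1)\gamma_0=u_i\nabla_i\gamma_0 .
\end{equation}
Subtracting $\nabla_i$ and dividing by $q\beta$ gives \eqref{rel3}.

(2) The subring $\Lambda'$ generated by $D$ and $\nabla_1,\dots,\nabla_m$ is spanned by the $\nabla^a$ with $a_0=0$. The relations give $\nabla_0\Lambda'\subset\Lambda'\nabla_0+\Lambda'$. Hence the $\nabla^a$ span $\Lambda$.

Let $\Sigma$ be a finite set of exponents and $\mu\colon D\sqcup D\to D$ the fold map. The map
\[
(\mu\nabla^a)_{a\in\Sigma}\colon\cP(D)\longrightarrow D^\Sigma
\]
is linear over the second copy of $D$. Modulo $\fm$, by \eqref{eq:fibre}, $\mu\nabla^a(\omega^{[b]})$ equals $1$ if $a=b$ and vanishes unless $a\le b$. So the map is surjective modulo $\fm$, and hence surjective by Nakayama's lemma. A relation $\sum_{a\in\Sigma}c_a\nabla^a=0$ in $\Lambda$ gives $\sum c_a\,\mu\nabla^a=0$, so all $c_a$ vanish.

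(3) By \eqref{eq:fibre}, the action on $\cP(B)/\fm$ is a ring map $\Lambda_B\to(B/\fm)[\partial_{\omega_0},\dots,\partial_{\omega_m}]$. It carries the basis $\nabla^a$ to the monomial basis, so it is surjective with kernel $\fm\Lambda_B$. In the quotient $u_i=1$, and \eqref{rel3} becomes $v_i\nabla_i=0$. Thus $v_i=0$ there.
\end{proof}

\begin{construction}\label{con:K}
Let $M$ be a complex of $\Lambda_B$-modules. Let $\DR(M)$ and $\DR'(M)$ be the cohomological Koszul complexes of the commuting families $(\nabla_i)_{i\ge1}$ and $(u_i\nabla_i)_{i\ge1}$. Their summands are indexed by the subsets $J\subset\{1,\dots,m\}$.

Put $\gamma_0=1+q\beta\nabla_0\in\Lambda_B$. Relation \eqref{rel3} gives $\gamma_0\nabla_i=u_i\nabla_i\gamma_0$, as in \eqref{eq:gamma0}. Hence, for $i\ge1$ with $i\notin J$,
\[
(\gamma_0-u_{J\cup\{i\}})\nabla_i=u_i\nabla_i(\gamma_0-u_J).
\]
We have $\gamma_0-u_J=q\beta(\nabla_0-v_J)$, and Lemma~\ref{lem:ore}(2) lets us cancel $q\beta$. So the operators $\nabla_0-v_J$ form a map of complexes, and we define
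\[
\cK(M)=\fib\bigl(\DR(M)\xrightarrow{\ \nabla_0-v_J\ }\DR'(M)\bigr).
\]

We can write $\cK(M)=\Hom_{\Lambda_B}(L,M)$ for a bounded complex $L$ of finite free modules. In particular, $\cK$ commutes with all limits and colimits. The complex $L$ has an augmentation $L\to B=\Lambda_B/\sum_i\Lambda_B\nabla_i$. By Lemma~\ref{lem:ore}(3),
\begin{equation}\label{eq:koszul}
L/\fm L\ \text{ is the Koszul resolution of $B/\fm$ over }(B/\fm)[\nabla_0,\dots,\nabla_m].
\end{equation}
\end{construction}

\begin{proposition}[Poincar\'e lemma]\label{prop:poincare}
The map $\cO\to\cP$ induces an isomorphism $\cO\simeq\cK(\cP)$ of crystals on $X_\Prism$.
\end{proposition}

\begin{proof}
The map exists because the $\nabla_i$ kill $C\subset\cP(C)$. Every $C$ has the faithfully flat cover $\cP(C)$, which is a prism over $B$. So it suffices to check the claim on $B$, and by derived Nakayama we may reduce modulo $\fm$. By \eqref{eq:fibre} and \eqref{eq:koszul}, the map becomes the inclusion of $B/\fm$ into the de Rham complex of $(B/\fm)[\omega]^\pd$. This is a quasi-isomorphism, since $\partial_{\omega_i}\omega_i^{[a]}=\omega_i^{[a-1]}$.
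\end{proof}

\section{Complexes on the prismatization}\label{sec:class}

Fix $1\le n\le\infty$.

\subsection{Complete modules over the Ore extension}

Let $e=\nabla_0(d)/d\in A$. In $\Lambda$ we have
\[
\nabla_0\,d=d\bigl((1+q\beta e)\nabla_0+e\bigr),\qquad\nabla_i\,d=d\,\nabla_i\quad(i\ge1).
\]
By Lemma~\ref{lem:ore}(2), left multiplication by $d$ is injective on $\Lambda$. So the rule $\lambda d=d\,\tau(\lambda)$ defines a ring endomorphism $\tau$ of $\Lambda$ fixing $D$. It is bijective, because it is triangular with unit diagonal entries in the basis $\nabla^a$. Hence $d^n\Lambda$ is a two-sided ideal, and $\tau$ induces an automorphism of $\Lambda_n$.

For $M\in\cD(\Lambda_n)$ and $j\in\mathbb Z$, let $M(j)$ be $M$ with $\lambda$ acting as $\tau^j(\lambda)$. Twisting does not change the underlying complex over $D_n$. Multiplication by $d$ is a natural $\Lambda_n$-linear map $M(j+1)\to M(j)$.

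By \eqref{eq:dB}, the ring $S$ is central in $\Lambda_1$. In particular $\fm\Lambda$ is two-sided, and the $\nabla_i$ act on
\[
\overline M=\Lambda/\fm\Lambda\Lt_{\Lambda_n}M=D/\fm\Lt_{D_n}M .
\]
Let $\cN_n\subset\cD(\Lambda_n)$ be the full subcategory of complete $M$ such that each $\nabla_i$ is locally nilpotent on $H^*(\overline M)$. It is closed under shifts and cones.

\begin{lemma}\label{lem:orth}
Let $M\in\cD(\Lambda_n)$ be complete.
\begin{enumerate}
\item If $Q\in\cD(\Lambda_n)$ and $k\Lt_AQ=0$, then $\RHom_{\Lambda_n}(Q,M)=0$.
\item The augmentation of $L$ induces $\RHom_{\Lambda_n}(D_n,M)\simeq\cK(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $\RHom(Q,M)$ is derived $p$-complete, so we may replace $Q$ by the cone of $p$ on $Q$. Since $A/(p,d)$ has finite length, $d$ then acts invertibly on $Q$. Completeness of $M$ gives $\lim_jM(j)=0$, with transition maps $d$. Hence $\lim_j\RHom(Q,M(j))=0$. By naturality, the transition map
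\[
\RHom(Q(-1),M(j))=\RHom(Q,M(j+1))\longrightarrow\RHom(Q,M(j))
\]
is composition with the isomorphism $d\colon Q\to Q(-1)$. So the limit is $\RHom(Q,M)$.

(2) By \eqref{eq:koszul}, the cone of $L\to B$ is killed by $k\Lt_A-$. By Lemma~\ref{lem:ore}(2), applying $D_n\Lt_B-$ to this map gives $\Lambda_n\otimes_{\Lambda_B}L\to D_n$. Now apply (1) to the cone of the latter.
\end{proof}

\begin{lemma}\label{lem:detect}
If $M\in\cN_n$ and $\cK(M(j))=0$ for all $j\ge0$, then $M=0$.
\end{lemma}

\begin{proof}
Since $D$ is $d$-torsion free, there is an exact sequence of $\Lambda_n$-bimodules
\[
\cdots\to\Lambda_n(n+1)\xrightarrow{\,d\,}\Lambda_n(n)\xrightarrow{d^{n-1}}\Lambda_n(1)\xrightarrow{\,d\,}\Lambda_n\to\Lambda_1\to0,
\]
in which only the left actions are twisted. For $n=\infty$ it begins at $\Lambda_n(1)$. So $M_1=\Lambda_1\Lt_{\Lambda_n}M$ is a colimit of finite extensions of shifts of the $M(j)$, and $\cK(M_1)=0$.

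Since $D_1$ is $p$-completely flat over $S$, we have $\overline M=S/\fm\Lt_SM_1$. Since $S$ is central in $\Lambda_1$, it follows that
\[
\cK(\overline M)=S/\fm\Lt_S\cK(M_1)=0 .
\]

By \eqref{eq:koszul}, $\cK(\overline M)$ is obtained from $\overline M$ by taking the fibres of the commuting operators $\nabla_0,\dots,\nabla_m$ in turn. Let $V$ be a nonzero complex over $k[\nabla_0,\dots,\nabla_m]$ on whose cohomology all these operators are locally nilpotent. Then $\nabla_i$ is not injective on $H^*(V)$, so $\fib(\nabla_i\colon V\to V)$ is again a nonzero complex of this kind. Therefore $\overline M=0$, and $M=0$ by derived Nakayama.
\end{proof}

\subsection{Construction of the functor}

For $(C,I)\in Y_\Prism$, put $\cP_n(C)=\cP(C)/I^n=\cP(C)/d^n$. By Lemma~\ref{lem:ore}(1), this is an ordinary $(\Lambda_n,C/I^n)$-bimodule, functorial in $C$. So we obtain an exact functor $F\colon\cD(Y_n^\Prism)\to\cD(\Lambda_n)$ by setting
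\[
F\cE=\RG(\cP_n\otimes\cE)=\lim_{C\in Y_\Prism}\cP_n(C)\,\widehat\otimes^{\mathbb L}_{C/I^n}\,\cE(C)=\lim_{C\in Y_\Prism}\cE(D\sqcup C).
\]

\begin{proposition}\label{prop:F}
Let $\cE\in\cD(Y_n^\Prism)$.
\begin{enumerate}
\item The complex over $D_n$ underlying $F\cE$ is $\rho^*\cE=\cE(D)$. We have $F\cO=D_n$ as $\Lambda_n$-modules, and $F$ is conservative.
\item $F\cE$ lies in $\cN_n$.
\item There is a natural isomorphism $F(\cI\otimes\cE)\simeq(F\cE)(1)$.
\item For $j\in\mathbb Z$, the functor $F$ induces $\RHom(\cI^j,\cE)\simeq\RHom_{\Lambda_n}(D_n(j),F\cE)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functor $C\mapsto D\sqcup C$, from $Y_\Prism$ to the category of objects under $D$, is left adjoint to the forgetful functor. Restricting a diagram along a left adjoint does not change its limit, and $D$ is initial among objects under $D$. Hence
\begin{equation}\label{eq:cofinal}
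\cE(D)\xrightarrow{\ \sim\ }\lim_C\cE(D\sqcup C).
\end{equation}
For $\cE=\cO$ this map commutes with the $\nabla_i$, by Construction~\ref{con:nabla}. If $\cE(D)=0$, then $\cE(D\sqcup C)=0$ for all $C$, and so $\cE(C)=0$ by faithful flatness.

(2) Completeness follows from (1). The projection $F\cE\to\cE(D\sqcup D)$ is $\Lambda_n$-linear, and the fold map gives a $D_n$-linear retraction of it. So $H^*(\overline{F\cE})$ embeds, compatibly with the $\nabla_i$, in the cohomology of
\[
\overline{\cE(D\sqcup D)}=D/\fm\Lt_{D_n}\cP_n(D)\Lt_{D_n}\cE(D)=(D/\fm)[\omega]^\pd\Lt_{D_n}\cE(D).
\]
For the first equality, note that completion has no effect after reduction modulo $\fm$. The second follows from \eqref{eq:fibre}, because $D\sqcup D$ is completely flat over either factor. The cohomology of the right side is $\bigoplus_a\omega^{[a]}H^*(D/\fm\Lt_{D_n}\cE(D))$. Here $\nabla_i$ acts as $\partial_{\omega_i}$, which is locally nilpotent.

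(3) Multiplication by $d$ is an isomorphism $\cP(C)\to d\cP(C)=I\otimes_C\cP(C)$, natural in $C$. By the definition of $\tau$, it identifies $\cP_n(1)$ with $\cI\otimes\cP_n$.

(4) By (3) we may assume that $j=0$. Proposition~\ref{prop:poincare} and Lemma~\ref{lem:orth}(2) give isomorphisms, natural in $\cE$,
\begin{equation}\label{eq:coh}
\RHom(\cO,\cE)\simeq\RG(\cK(\cP_n)\otimes\cE)=\cK(F\cE)\simeq\RHom_{\Lambda_n}(D_n,F\cE).
\end{equation}
For $\cE=\cO$, the identity maps at the two ends both correspond to $1\in H^0(\cK(D_n))$. By Yoneda's lemma, the composite is the map induced by $F$.
\end{proof}

\begin{remark}
Our operators on $\rho^*\cE$ are those of \cite{Liu}. Indeed, \eqref{eq:cofinal} also holds with $D[\epsilon_i]$ in place of $D$, since $D[\epsilon_i]\sqcup C=\cP(C)[\epsilon_i]$. By naturality, the map
\[
\cE(\psi_i)\colon\cE(D)\longrightarrow\cE(D[\epsilon_i])=\cE(D)\oplus\cE(D)\epsilon_i
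\]
is $\Id+\epsilon_i\nabla_i$. Liu defines the operators by this formula, after using Witt vectors to write down the isomorphism of points of the stack that underlies $\cE(\psi_i)$.
\end{remark}

\subsection{The classification}

We can now prove Theorem~\ref{thm:B}, and with it Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
The functor $F\colon\cD(Y_n^\Prism)\to\cN_n$ is an equivalence. For every $\cE$ there are natural isomorphisms
\[
\RG(Y_n^\Prism,\cE)\simeq\cK(F\cE)\simeq\fib\bigl(\tilde\partial\colon\DR(F\cE)\to\DR(F\cE)\bigr).
\]
\end{theorem}

\begin{proof}
For any diagram $(\cE_s)$, the map $\colim F\cE_s\to F(\colim\cE_s)$ is a completion map on underlying complexes, by Proposition~\ref{prop:F}(1). So its cone is killed by $k\Lt_A-$. By Lemma~\ref{lem:orth}(1), for $M\in\cN_n$ the functor $\RHom(F(-),M)$ takes colimits to limits. It is therefore representable, as $\cD(Y_n^\Prism)$ is presentable. Thus $F$ has a right adjoint $G\colon\cN_n\to\cD(Y_n^\Prism)$.

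Let $M\in\cN_n$, and let $M'\in\cN_n$ be the cone of the counit $FGM\to M$. For $j\in\mathbb Z$, the composite
\[
\RHom(\cI^{-j},GM)\longrightarrow\RHom(D_n(-j),FGM)\longrightarrow\RHom(D_n(-j),M)
\]
is an isomorphism by adjunction. The first arrow is an isomorphism by Proposition~\ref{prop:F}(4), so the second is one too. By Lemma~\ref{lem:orth}(2),
\[
\cK(M'(j))=\RHom(D_n(-j),M')=0 .
\]
Lemma~\ref{lem:detect} gives $M'=0$. So the counit is an isomorphism. Since $F$ is conservative, the triangle identity shows that the unit is an isomorphism as well. Hence $F$ is an equivalence.

The first formula for cohomology is \eqref{eq:coh}. For the second, the operators $u_J$ form a map of complexes $\DR(F\cE)\to\DR'(F\cE)$. We have $u_J=1+q\beta v_J$ with $v_J$ an $A$-linear operator. So $u_J$ is invertible on the complete complex $F\cE$, by derived Nakayama. Identifying $\DR'(F\cE)$ with $\DR(F\cE)$ through this map turns $\nabla_0-v_J$ into $u_J^{-1}(\nabla_0-v_J)=\tilde\partial$.
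\end{proof}

\end{document}
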